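\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bW}{\overline W}
\DeclareMathOperator{\osc}{osc}

\title[AMP for very sparse and heavy-tailed matrices]{Approximate Message Passing for very sparse and heavy-tailed random matrices}
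\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of an Approximate Message Passing (AMP) algorithm are described in large dimension by Gaussian Density Evolution equations. Gueddari, Hachem and Najim obtained this description for non-symmetric matrices with variance and correlation profiles. They require moments of all orders and a number $K_n$ of non-zero entries per row that is at least logarithmic in the dimension.

We prove it for every $K_n\to\infty$, under a sharp tail condition and without any non-degeneracy assumption. For $t\ge2$ iterations with Lipschitz activations, $2t$ moments always suffice. When $K_n\asymp n^\gamma$, the exact tail exponent is $2t(1+\gamma)/(1+\gamma t)$. For Wigner matrices it equals $4t/(t+1)$, so the spectral norm may diverge. For bounded activations, uniformly integrable squares suffice. With finitely many further moments, the convergence is almost sure and also holds for the two empirical Onsager terms.
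\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates between a multiplication by a large $n\times n$ random matrix $W$ and a coordinatewise activation function:
\[
x^{s+1}=Wh^s(x^s)-\{\text{Onsager term}\}.
\]
With the right Onsager term, the coordinates of the iterates are distributed like Gaussian variables. Their covariances solve the Density Evolution (DE) equations, also called state evolution. These algorithms come from compressed sensing and spin glasses, and were first analyzed for Gaussian matrices \cite{DMM,BM,Bol}.

Much of the later work enlarges the matrix model. Bayati et al.\ \cite{BLM} and Chen and Lam \cite{CL} treat sub-Gaussian entries, and Wang et al.\ \cite{WZF} work under conditions on the moments of all orders. Bao et al.\ \cite{BHX} and Han \cite{Han} obtain entrywise estimates for dense Gaussian and sub-Gaussian matrices with a variance profile. The weakest tail assumption that we know of is that of Dwivedi and Kim \cite{DK}. They consider dense rectangular matrices with constant variance and uniformly integrable fourth powers.

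In another direction, Hachem \cite{Hac} studies sparse symmetric matrices. Gueddari, Hachem and Najim study elliptic matrices \cite{GHN0}, and then the general model recalled below \cite{GHN}. In \cite[Section 2.7]{GHN} they ask whether one can go below logarithmic sparsity, obtain almost sure convergence, assume only finitely many moments, and use empirical Onsager terms. We answer these four questions positively and determine the tail condition that is needed.

\subsection{The random matrix model}
We use the model of \cite{GHN}:
\[
W=\big(\sqrt{s_{ij}}\,X_{ij}\big)_{i,j\in[n]} .
\]
The variance profile $S=(s_{ij})$ is deterministic, and the $X_{ij}$ are centered with variance one. A \emph{pair} is a set $e=\{i,j\}$, possibly with $i=j$. The vectors $(X_{ij},X_{ji})$ attached to distinct pairs are independent. Their laws are otherwise arbitrary and may depend on $n$. In particular, the correlation profile $(\EE X_{ij}X_{ji})$ is arbitrary. We set
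\[
V=\EE[W\odot W^\top],\qquad w_e=w_{ij}=|W_{ij}|\vee|W_{ji}|,\qquad \cK_i=\{j: s_{ij}>0\}.
\]

\subsection{Density Evolution equations}
Fix a horizon $t\ge1$. For $i\in[n]$ and $0\le s<t$, let $h^s_i:\RR\to\RR$ be deterministic functions, which may depend on $n$. The $h_i^0$ are constants and encode the initialization, so we may put $x_i^0=Z^0_i=0$. The Gaussian vectors $\vec Z_i^s=(Z_i^1,\dots,Z_i^s)\sim\cN(0,R_i^s)$ are defined recursively by
\begin{equation}\label{eq:DE}
R_i^{s+1}=\sum_{j}s_{ij}\Big(\EE\big[h_j^r(Z_j^r)\,h_j^{r'}(Z_j^{r'})\big]\Big)_{0\le r,r'\le s}.
\end{equation}
The setting of \cite{GHN} corresponds to $h_i^0=h(x_i^0,\eta_i,0)$ and $h_i^s=h(\cdot,\eta_i,s)$ in the notation of that paper.

\subsection{Main result (informal)}
The assumptions of \cite{GHN} and \cite{DK} keep $\|W\|$ bounded, and both proofs use this to compare nearby recursions. It turns out that the spectral norm is not the relevant quantity. An entry of size $w\gg1$ can create a coordinate of size $w^t$ after $t$ steps, and this adds $w^{2t}/n$ to the empirical second moment. We show that this is essentially the only obstruction. Density Evolution holds up to time $t$, however slowly the row degrees diverge, when the entries have $2+\delta$ moments and
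\begin{equation}\label{eq:tail}
\Theta_n(t):=\max_{i\in[n]}\sum_{j\in[n]}\EE\big[w_{ij}^{2t}\wedge n\big]\longrightarrow0 .
\end{equation}
For symmetric matrices with identically distributed entries on a regular graph, \eqref{eq:tail} is also necessary.

\subsection{Outline of the article}
Section \ref{sec:main} contains the assumptions, the results and examples. Section \ref{sec:cavity} constructs an approximate solution of the recursion for a regularized model. Section \ref{sec:stab} compares it with the true iterates, and Section \ref{sec:heavy} deals with the large entries. The norm estimates and the optimality statements are proved in the appendices.

\subsection{Notations}
For $v\in\RR^n$, let $\|v\|_{n,p}=(n^{-1}\sum_i|v_i|^p)^{1/p}$ and $\|v\|_n=\|v\|_{n,2}$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|v\|_\infty$ for the maximum norm, and $\|\cdot\|_{L^p}$ for moments of random variables. The entrywise product is $\odot$, and $h^s(v)=(h_i^s(v_i))_i$. A matrix $Y$ is \emph{supported by $S$} if $Y_{ij}=0$ whenever $s_{ij}=0$. We write $Y_e=(Y_{ij},Y_{ji})$ for $e=\{i,j\}$ with $i\le j$. Constants $C$ may depend on $t$ and on the constants in the assumptions, but never on $n$. Inequalities are meant for $n$ large.

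\section{AMP under a sharp tail condition}\label{sec:main}

\subsection{The AMP recursions}
We consider
\begin{equation}\label{eq:amp}
x^{1}=Wh^0,\qquad x^{s+1}=Wh^s(x^s)-b^s\odot h^{s-1}(x^{s-1})\quad(1\le s<t),
\end{equation}
with one of the three coefficients proposed in \cite{GHN}, whose names we keep:
\[
\text{AMP-Z: } b^s=V\,\EE\partial h^s(Z^s),\qquad
\text{AMP: } b^s=V\partial h^s(x^s),\qquad
\text{AMP-W: } b^s=(W\odot W^\top)\partial h^s(x^s).
\]

\begin{definition}
Functions $\varphi_i=\varphi_i^{(n)}:\RR^t\to\RR$ are \emph{uniformly pseudo-Lipschitz} if $|\varphi_i(x)-\varphi_i(y)|\le C\|x-y\|(1+\|x\|+\|y\|)$ for all $i,n,x,y$. We say that \emph{DE holds}, in probability or almost surely, if for every such family
\begin{equation}\label{eq:conv}
\frac1n\sum_{i\in[n]}\Big\{\varphi_i(x_i^1,\dots,x_i^t)-\EE\varphi_i(Z_i^1,\dots,Z_i^t)\Big\}\longrightarrow0
\end{equation}
in the corresponding sense. This includes the test functions $\beta_i\varphi(\eta_i,\cdot)$ of \cite{GHN}.
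\end{definition}

\subsection{Assumptions}
The first three assumptions are in force throughout.

\begin{assumption}[entries]\label{A:X}
$\sup_{n,i,j}\EE[X_{ij}^2;|X_{ij}|>y]\to0$ as $y\to\infty$.
\end{assumption}

\begin{assumption}[variance profile]\label{A:S}
There are integers $K=K_n\le n$ with $K_n\to\infty$, and a constant $C_S$, such that
\[
s_{ij}\le C_S/K,\qquad|\cK_i|\le C_SK,\qquad\textstyle\sum_{l}s_{lj}\le C_S\qquad\text{for all }i,j.
\]
\end{assumption}

\begin{assumption}[activations]\label{A:h}
For some constant $\Lambda$, every $h_i^s$ is $\Lambda$-Lipschitz and satisfies $|h_i^s(0)|\le\Lambda$. We fix a Borel version $\partial h_i^s$ of its derivative, bounded by $\Lambda$.
\end{assumption}

The next two are used only where indicated.

\begin{assumption}[slightly more than two moments]\label{A:delta}
$\sup_{n,i,j}\EE|X_{ij}|^{2+\delta}<\infty$ for some $\delta>0$.
\end{assumption}

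\begin{assumption}[Riemann integrable derivatives]\label{A:osc}
Let $\osc_i^s(y,\varepsilon)$ be the oscillation of $\partial h_i^s$ on $(y-\varepsilon,y+\varepsilon)$. For every $\varrho>0$,
\[
\lim_{\varepsilon\to0}\ \sup_{n,i,s}\int_{-\varrho}^{\varrho}\osc_i^s(y,\varepsilon)\,dy=0 .
\]
\end{assumption}

\begin{remark}[on the column sums]\label{rk:col}
The bound on the column sums in \ref{A:S} is not listed among the assumptions of \cite{GHN}; we refer throughout to the arXiv version. It is nevertheless used there, in Appendix E, to bound $\|W\|$, and it is automatic when $S$ is symmetric. It cannot simply be omitted. Appendix \ref{app:col} gives a model that satisfies all the listed assumptions of \cite{GHN} and for which \eqref{eq:conv} fails.
\end{remark}

\begin{remark}[on Assumption \ref{A:osc}]
This assumption concerns only the empirical Onsager terms. It holds for soft thresholding, for the activations $(x+\eta_i)_+$ that arise in theoretical ecology, and for any fixed $C^1$ Lipschitz function. Some condition of this kind is needed. With discrete entries, $x^1$ takes its values in a countable set, on which $\partial h^1$ could be changed at will.
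\end{remark}

\subsection{Main result}

\begin{theorem}\label{th:main}
Assume \ref{A:X}, \ref{A:S} and \ref{A:h}. Then DE holds in probability for AMP-Z in each of the following cases:
\begin{enumerate}
\item[(a)] the activations are bounded by $\Lambda$ (which is automatic when $t=1$);
\item[(b)] $t\ge2$, \ref{A:delta} holds, and $\Theta_n(t)\to0$.
\end{enumerate}
\end{theorem}

If $\sup\EE|X_{ij}|^{2t}<\infty$, then $\Theta_n(t)\le CK^{1-t}$. Thus Theorem \ref{th:main} contains \cite[Theorem 2.1]{GHN}, read as in Remark \ref{rk:col}. It removes the logarithmic lower bound on $K_n$ and all but $2t$ of the moments. It also removes the lower bound on the row sums of $S$, the non-degeneracy of $h$ and the continuity in $\eta$. The tail condition has the following converse.

\begin{proposition}\label{prop:nec}
Assume \ref{A:X} and \ref{A:S}. Let $t\ge2$, let $W$ be symmetric, and let the rows of $S$ sum to one. Take $h_i^s(x)=x$ for $s\ge1$. If DE holds in probability for AMP-Z for every sequence of initializations $h^0\in\{-1,1\}^n$, then $n^{-1}\sum_{i,j}\EE[W_{ij}^{2t}\wedge n]\to0$.
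\end{proposition}

\subsection{Alternative Onsager terms and almost sure convergence}

\begin{theorem}\label{th:var}
Assume \ref{A:X}, \ref{A:S} and \ref{A:h}. For AMP and AMP-W, assume also \ref{A:osc}.
\begin{enumerate}
\item[(a)] If $\sup_{n,i,j}\EE|X_{ij}|^{16t+12}<\infty$, then DE holds almost surely for the three recursions, whatever the joint law of the matrices of different sizes.
\item[(b)] If \ref{A:delta} holds and $\PP(\max_ew_e>1)\to0$, then DE holds in probability for the three recursions.
\item[(c)] If the activations are bounded by $\Lambda$, then DE holds in probability for AMP.
\end{enumerate}
\end{theorem}

Part (b) covers the matrices of \cite{DK}, placed in the off-diagonal blocks of a symmetric matrix. Note that \cite{DK} allows unbounded side information, whereas ours is bounded, as in \cite{GHN}.

\subsection{Examples: the critical exponent}
Call the model \emph{regular} if $W$ is symmetric and $KS$ is a $0/1$ matrix with $K$ ones in each row. This includes Wigner matrices, periodic band matrices and weighted $K$-regular graphs.

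\begin{corollary}\label{cor:exp}
Let $t\ge2$, assume \ref{A:S}, and let every $X_{ij}$ have the law of a fixed variable $\zeta$. Consider the property
\begin{center}
{\rm(P)}\quad DE holds in probability for AMP-Z, for all activations satisfying \ref{A:h}.
\end{center}
\begin{enumerate}
\item[(a)] If $\EE|\zeta|^{2t}<\infty$, then {\rm(P)} holds. Otherwise {\rm(P)} fails for every regular model in which $K_n$ grows slowly enough.
\item[(b)] If $K_n\asymp n^\gamma$ with $0<\gamma\le1$, then {\rm(P)} holds provided that
\[
\lim_{y\to\infty}y^{\alpha}\,\PP(|\zeta|>y)=0,\qquad\alpha=\frac{2t(1+\gamma)}{1+\gamma t}.
\]
For regular models this condition is also necessary.
\end{enumerate}
\end{corollary}

For a Wigner matrix, the critical exponents for $t=2,3,4,\dots$ are $8/3,\ 3,\ 16/5,\dots$ Hence (P) holds at every horizon if and only if all the moments of order strictly less than four are finite.

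\subsection{Open questions}
The threshold \eqref{eq:tail} is established for AMP-Z and convergence in probability. We do not know the exact thresholds for the empirical Onsager terms or for almost sure convergence, and we have not tried to optimize the exponent $16t+12$. We also do not know whether the maximum in \eqref{eq:tail} can be replaced by an average.

\subsection{Outline of the proof}
We first truncate the entries and smooth the activations. For this regularized model, a self-avoiding cavity iteration obeys DE and solves the AMP recursion up to a small residual. This iteration was introduced by Chen and Tang \cite{CT} for the Sherrington--Kirkpatrick model; see also \cite{Hac2} for a sparse profile. It replaces the tree expansions of \cite{BLM,Hac,GHN}.

We then compare the true iterates with this approximate solution. The scheme of the comparison, including the use of Stein's identity, follows \cite{Hac,GHN}. The difference is that we only need the action of the matrix on vectors whose coordinates are bounded by a power of $K$. For truncated entries this restricted norm stays bounded for every $K\to\infty$.

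Finally, we insert the large entries by dyadic scales, in increasing order. Each scale is almost independent of the iterates built from the smaller ones, and the perturbation it creates is amplified only by entries that are no larger. This gives the exponent $2t$ without loss.

\section{Cavity iterations for a regularized model}\label{sec:cavity}

\subsection{The regularized model}
Let $M\ge1$ be an integer, and put $\varsigma(Y)^2=\max_i\sum_j\EE Y_{ij}^2$ for a random matrix $Y$. Define
\[
\bW_{ij}=\1\{i\ne j,\ s_{ij}\ge1/(M'K)\}\,\sqrt{s_{ij}}\,\Big(X_{ij}\1_{|X_{ij}|\le M'}-\EE\big[X_{ij}\1_{|X_{ij}|\le M'}\big]\Big).
\]
We have $\varsigma(W-\bW)^2\le C_S/K+C_S/M'+C_S^2\sup\EE[X_{ij}^2;|X_{ij}|>M']$. By \ref{A:X}, we can therefore fix $M'=M'(M)$ so that
\begin{equation}\label{eq:trunc}
\varsigma(W-\bW)\le M^{-2}\qquad\text{for $n$ large}.
\end{equation}
Put $\bar s_{ij}=\EE\bW_{ij}^2\le s_{ij}$ and $\bar V=\EE[\bW\odot\bW^\top]$. Each row and each column of $(\bar s_{ij})$ has $O(M'K)$ non-zero entries.

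Let $g_i^s$ be the convolution of $x\mapsto h_i^s((-M)\vee x\wedge M)$ with a fixed smooth probability density supported in $(-1/M,1/M)$. Then $g_i^0=h_i^0$, the second derivatives are bounded in terms of $M$, and
\begin{equation}\label{eq:g}
|g_i^s|\le2\Lambda M,\qquad|\partial g_i^s|\le\Lambda,\qquad|g_i^s(x)-h_i^s(x)|\le\Lambda/M+\Lambda(|x|-M)_+ .
\end{equation}
Let $\bar Z_i^s$ and $\bar R_i^s$ be given by \eqref{eq:DE} for $(\bar s_{ij})$ and $g$. Put $\bar b^s=\bar V\,\EE\partial g^s(\bar Z^s)$, so that $\|\bar b^s\|_\infty\le\Lambda C_S^2$.

A quantity $Q_{n,M}$ is called \emph{negligible} in probability if $\lim_M\limsup_n\PP(|Q_{n,M}|>\varepsilon)=0$ for all $\varepsilon>0$. It is negligible almost surely if $\lim_M\limsup_n|Q_{n,M}|=0$ almost surely.

\begin{lemma}\label{lem:DE}
The matrices $R_i^t$ and $\bar R_i^t$ are bounded uniformly in $i,n,M$, and $\max_i\|R_i^t-\bar R_i^t\|$ is negligible. If $1\le s<t$ and $\bar\sigma_j^2=\EE(\bar Z_j^s)^2$, then $\max_j\bar\sigma_j|\EE\partial h_j^s(Z_j^s)-\EE\partial g_j^s(\bar Z_j^s)|$ is negligible.
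\end{lemma}

\begin{proof}
The bounds follow by induction from $|h_i^s(x)|\vee|g_i^s(x)|\le\Lambda(2+|x|)$. Realize the Gaussian vectors as $(R_j^s)^{1/2}\xi$ and $(\bar R_j^s)^{1/2}\xi$, with the same standard Gaussian vector $\xi$. Recall that
\begin{equation}\label{eq:sqrt}
\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}
\end{equation}
for positive semidefinite matrices. By \eqref{eq:trunc}, $\sum_j|s_{ij}-\bar s_{ij}|\le CM^{-2}$. Together with \eqref{eq:g}, this gives
\[
\max_i\|R_i^{s+1}-\bar R_i^{s+1}\|\le C/M+C\max_j\|R_j^s-\bar R_j^s\|^{1/2},
\]
without the last term when $s=0$. The second claim follows. For the third, put $\sigma_j^2=\EE(Z_j^s)^2$ and let $\xi\sim\cN(0,1)$. Stein's identity $\sigma\EE f'(\sigma\xi)=\EE\xi f(\sigma\xi)$ bounds the $j$-th quantity by
\[
\Lambda|\sigma_j-\bar\sigma_j|+\big|\EE\,\xi\big(h_j^s(\sigma_j\xi)-g_j^s(\bar\sigma_j\xi)\big)\big|\le2\Lambda|\sigma_j-\bar\sigma_j|+C/M.\qedhere
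\]
\end{proof}

In the rest of this section $M$ is fixed and $p\ge2$ is arbitrary. Constants $C$ may depend on $M$ and $p$, but the exponents of $K$ and $n$ do not.

\subsection{The cavity iterations}
Let $E_I$ be the set of pairs that meet $I\subset[n]$, and write $E_i=E_{\{i\}}$. For any set $E$ of pairs, define $z_i^0[E]=0$ and
\[
z_i^{s+1}[E]=\sum_{j:\,\{i,j\}\notin E}\bW_{ij}\,g_j^s\big(z_j^s[E\cup E_i]\big),\qquad z_i^s=z_i^s[\emptyset].
\]
The variable $z_i^s[E]$ does not depend on $(\bW_e)_{e\in E}$. If $(c_j)_{j\in J}$ is independent of $(\bW_{ij})_{j\in J}$, then the inequalities of Hoeffding (applied conditionally) and Minkowski give
\begin{equation}\label{eq:khin}
\Big\|\sum_{j\in J}\bW_{ij}c_j\Big\|_{L^p}^2\le C\sum_{j\in J}s_{ij}\|c_j\|_{L^p}^2 .
\end{equation}
In particular, $\|z_i^s[E]\|_{L^p}\le C$.

\begin{lemma}\label{lem:infl}
Let $E,F$ be sets of pairs, let $s\le t$, and put $d_j=\|z_j^s[E]-z_j^s[E\cup F]\|_{L^p}$.
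\begin{enumerate}
\item[(a)] If $F\subset E_I$ and $j\notin I$, then $d_j\le C\sqrt{|I|/K}$.
\item[(b)] If $F=\{\{i,k\}:k\in J\}$ and $j\notin J\cup\{i\}$, then $d_j\le C\sqrt{|J|}/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_j^s$ be the supremum of $d_j^2$ over $E$, and let $f_j=\sum_{l:\{j,l\}\in F}s_{jl}$. By \eqref{eq:g} and \eqref{eq:khin}, $D^{s+1}\le C(f+SD^s)$ coordinatewise, and $D^0=0$. For $1\le r\le t$, the entries of $S^r$ are at most $C/K$. Hence
\[
D_j^s\le C\Big(f_j+\frac1K\sum_kf_k\Big).
\]
In case (a), $f_j\le C|I|/K$ and $\sum_kf_k\le C|I|$. In case (b), $f_j=0$ and $\sum_kf_k\le C|J|/K$.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $0\le s\le t$ and $c_s=2^{-s-2}$. Let $\psi_i:\RR^s\to[-1,1]$ be $1$-Lipschitz. Let $\pi\in\RR^n$ satisfy $\|\pi\|_\infty\le1/K$ and $\sum_i|\pi_i|\le1$. Then
\[
\Big\|\sum_i\pi_i\big\{\psi_i(z_i^1,\dots,z_i^s)-\EE\psi_i(\bar Z_i^1,\dots,\bar Z_i^s)\big\}\Big\|_{L^p}\le CK^{-c_s}.
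\]
\end{lemma}

\begin{proof}
We argue by induction, the case $s=0$ being trivial. Put $q=\lceil\sqrt K\rceil$. The vector $\pi$ is a convex combination of vectors having $q$ coordinates equal to $\pm1/q$ and the others zero. Absorbing the signs in the $\psi_i$, we may assume that $\pi=q^{-1}\1_I$ with $|I|=q$.

By Lemma \ref{lem:infl}(a), for $i\in I$ the vector $(z_i^1,\dots,z_i^s)$ is within $CK^{-1/4}$ in $L^p$ of
\[
y_i=\big(z_i^r[E_{I\setminus\{i\}}]\big)_{1\le r\le s}=\sum_{j\notin I}\bW_{ij}G_j,\qquad G_j=\big(g_j^r(z_j^r[E_I])\big)_{0\le r<s}.
\]
Given $\cF=\sigma(\bW_e:e\notin E_I)$, the $y_i$ are independent. So replacing each $\psi_i(y_i)$ by $\EE[\psi_i(y_i)|\cF]$ changes the average by at most $Cq^{-1/2}$ in $L^p$.

Given $\cF$, the vector $y_i$ is a sum of independent centered vectors. Their third absolute moments sum to at most $CK^{-1/2}$, and their covariances sum to $\Sigma_i=\sum_{j\notin I}\bar s_{ij}G_jG_j^\top$. Smooth $\psi_i$ at scale $K^{-1/6}$, so that its third derivatives are $O(K^{1/3})$. Lindeberg's replacement argument and \eqref{eq:sqrt} give
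\[
\big|\EE[\psi_i(y_i)|\cF]-\EE\psi_i(\bar Z_i^1,\dots,\bar Z_i^s)\big|\le CK^{-1/6}+C\|\Sigma_i-\bar R_i^s\|^{1/2}.
\]
In $\Sigma_i$, replace $z_j^r[E_I]$ by $z_j^r$ and restore the terms $j\in I$. This costs $CK^{-1/4}$ in $L^p$. The induction hypothesis, applied to multiples of the weights $\bar s_{ij}$ and of the functions $g_j^rg_j^{r'}$, then bounds $\Sigma_i-\bar R_i^s$ by $CK^{-c_{s-1}}$ in $L^p$. Since $c_s=c_{s-1}/2\le1/8$, the lemma follows.
\end{proof}

\subsection{The cavity iterations almost solve the recursion}
We have $z^1=\bW g^0$. For $1\le s<t$, define the residual $\epsilon^s$ by
\begin{equation}\label{eq:res}
z^{s+1}=\bW g^s(z^s)-\bar b^s\odot g^{s-1}(z^{s-1})-\epsilon^s .
\end{equation}
Below, $\bar U$ denotes either $\bar V$ or $\bW\odot\bW^\top$.

\begin{lemma}\label{lem:res}
Uniformly in $i$, we have $\|(\bar U\partial g^s(z^s)-\bar b^s)_i\|_{L^p}\le CK^{-c_t}$ and $\|\epsilon_i^s\|_{L^p}\le CK^{-c_t}$.
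\end{lemma}

\begin{proof}
All the errors are measured in $L^p$, and $j$ ranges over $\cK_i\setminus\{i\}$. For $\bar U=\bar V$, the first bound follows from Lemma \ref{lem:lln}. For the other choice, consider $\sum_j(\bW_{ij}\bW_{ji}-\bar V_{ij})\partial g_j^s(z_j^s)$. Replacing $z_j^s$ by $z_j^s[E_i]$ costs $CK^{-1/2}$ by Lemma \ref{lem:infl}(a). What remains is a sum of $O(K)$ conditionally independent centered terms of size $O(1/K)$, so it is also $O(K^{-1/2})$.

For the residual, let $u_j=z_j^s[\{\{i,j\}\}]$. By definition, $z_j^s=u_j+\bW_{ji}\,g_i^{s-1}(z_i^{s-1}[E_j])$. Taylor's formula and Lemma \ref{lem:infl}(a) yield
\[
g_j^s(z_j^s)=g_j^s(u_j)+\partial g_j^s(z_j^s)\,\bW_{ji}\,g_i^{s-1}(z_i^{s-1})+O(1/K).
\]
Multiply by $\bW_{ij}$, sum over $j$, and use the first bound. We obtain
\[
\epsilon_i^s=\sum_j\bW_{ij}\big\{g_j^s(u_j)-g_j^s(z_j^s[E_i])\big\}+O(K^{-c_t}).
\]
We finish with a blocking argument of the kind used for stable algorithms in \cite{BKZ}. Split $\cK_i\setminus\{i\}$ into $O(\sqrt K)$ blocks $J$ of size at most $\sqrt K$. For $j\in J$, put $u_j'=z_j^s[\{\{i,k\}:k\in J\}]$. By Lemma \ref{lem:infl}(b), $u_j-u_j'=O(K^{-3/4})$. So replacing every $u_j$ by $u_j'$ costs $O(K^{-1/4})$ in total.

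The variables $g_j^s(u_j')-g_j^s(z_j^s[E_i])$, $j\in J$, are independent of $(\bW_{ij})_{j\in J}$, and they are $O(K^{-1/2})$ by Lemma \ref{lem:infl}(a). By \eqref{eq:khin}, each block contributes $O(K^{-3/4})$. The blocks together contribute $O(K^{-1/4})$.
\end{proof}

\begin{proposition}\label{prop:cavity}
For fixed $M$, each of the following holds almost surely.
\begin{enumerate}
\item[(i)] The convergence \eqref{eq:conv} holds with $(z,\bar Z)$ in place of $(x,Z)$.
\item[(ii)] $\|\epsilon^s\|_n\to0$ and $\|\bar U\partial g^s(z^s)-\bar b^s\|_n\to0$.
\item[(iii)] If $\theta_j=\sum_i\lambda_i|\bar U_{ij}|$ with bounded deterministic $\lambda_i$, then $\|\theta-\EE\theta\|_n\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each claim says that an average $Q=n^{-1}\sum_iQ_i$ tends to zero, where $\|Q_i\|_{L^p}\le C$. In each case $\|Q\|_{L^p}\le CK^{-c_t/4}$. For (ii) this follows from Lemma \ref{lem:res}, and for (iii) from Hoeffding's inequality. For (i), assume that $\varphi_i(0)=0$ and compose $\varphi_i$ with the projection on the ball of radius $K^{c_t/4}$. This changes $\varphi_i(x)$ by at most $C(1+\|x\|^3)K^{-c_t/4}$. The new function has supremum and Lipschitz constant $O(K^{c_t/2})$, and Lemma \ref{lem:lln} applies with $\pi_i=1/n$.

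Consider now the graph with edges $\{i,j\}$ such that $\bar s_{ij}+\bar s_{ji}>0$. Its degrees are $O(K)$, and $Q_i$ depends only on the pairs within distance $t+1$ of $i$. A greedy coloring splits $[n]$ into $O(K^{2t+2})$ classes, in each of which the $Q_i$ are independent. By Rosenthal's inequality,
\[
\|Q-\EE Q\|_{L^p}\le C\min\big(K^{-c_t/4},\,K^{2t+2}n^{-1/2}\big)\le Cn^{-c},
\]
where $c>0$ does not depend on $p$. Take $p>1/c$, apply the Borel--Cantelli lemma, and use $\EE Q\to0$.
\end{proof}

\section{From the cavity iterations to AMP}\label{sec:stab}

From now on, $C$ does not depend on $M$, while $C_M$ may.

\subsection{Restricted norms}
For $A\ge0$, let
\[
N_A(Y)=\sup\big\{\|Yv\|_n:\ \|v\|_n\le1,\ \|v\|_\infty\le K^A\big\}.
\]
For every $v\in\RR^n$ we then have
\begin{equation}\label{eq:NA}
\|Yv\|_n\le N_0(Y)\|v\|_\infty,\qquad\|Yv\|_n\le N_A(Y)\big(\|v\|_n+K^{-A}\|v\|_\infty\big).
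\end{equation}
In the next two lemmas, $Y$ is a centered random matrix supported by $S$, and the $Y_e$ are independent.

\begin{lemma}\label{lem:N0}
$\EE N_0(Y)\le C\varsigma(Y)$, where $C$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:NA}
Suppose that $|Y_{ij}|\le C_0K^{-a}$ for some $a\in(0,1/2]$, and that $\varsigma(Y)+\varsigma(Y^\top)\le C_0$, for $n$ large. Then, for every $A\ge0$, almost surely,
\[
\limsup_nN_A(Y)\le C(1+C_0),\qquad\limsup_nN_0(Y)\le C\limsup_n\varsigma(Y),
\]
where $C$ is an absolute constant.
\end{lemma}

The proofs are in Appendix \ref{app:norms}. For identically distributed entries, bounds like Lemma \ref{lem:N0} are known; see Rebrova and Vershynin \cite{RV}. The proof of Lemma \ref{lem:NA} applies a Gaussian comparison of van Handel \cite{vH} to vectors with small coordinates.

We shall also use the following consequence of the Borel--Cantelli lemma. If for each $n$ the variables $Q_1,\dots,Q_n$ are independent, with uniformly bounded fourth moments, then
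\begin{equation}\label{eq:slln}
\frac1n\sum_i(Q_i-\EE Q_i)\longrightarrow0\quad\text{almost surely}.
\end{equation}

\subsection{A comparison principle}

\begin{proposition}\label{prop:comp}
Let $(x^s)$ follow one of the three recursions, with the products $Wh^s(x^s)$ replaced by $Yh^s(x^s)$ for some random matrix $Y$. For AMP and AMP-W, assume \ref{A:osc}. Put $v^s=h^s(x^s)-g^s(z^s)$. Suppose that, for a constant $C_1$ independent of $M$ and for $1\le s<t$, the quantities
\begin{equation}\label{eq:hyp}
M\,N_0(Y-\bW),\qquad\big(\|Yv^s\|_n-C_1\|v^s\|_n\big)_+,\qquad\big\|\1_{|b^s|>C_1}\odot b^s\odot h^{s-1}(x^{s-1})\big\|_n
\end{equation}
are negligible in probability. Then DE holds in probability. If they are negligible almost surely and $\sup\EE X_{ij}^8<\infty$, then DE holds almost surely.
\end{proposition}

We may enlarge $C_1$ so that $C_1\ge\Lambda C_S^2$. The third quantity then vanishes for AMP-Z and AMP.

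\begin{proof}
We treat both modes of convergence together. We show by induction that $\|x^s-z^s\|_n$ is negligible for $s\le t$. This is enough. Indeed, the Cauchy--Schwarz inequality, Proposition \ref{prop:cavity}(i) and Lemma \ref{lem:DE} then show that the left side of \eqref{eq:conv} is negligible, and it does not depend on $M$.

For $s=1$ we have $x^1-z^1=(Y-\bW)h^0$. Assume the claim up to time $s<t$. For $r\le s$, \eqref{eq:g} gives
\[
\|v^r\|_n\le\Lambda\|x^r-z^r\|_n+\Lambda/M+\Lambda\|(|z^r|-M)_+\|_n ,
\]
which is negligible by Proposition \ref{prop:cavity}(i). Let $b'$ be $b^s$ clipped to $[-C_1,C_1]$, and let $d=b'-\bar b^s$. By \eqref{eq:res},
\[
x^{s+1}-z^{s+1}=Yv^s+(Y-\bW)g^s(z^s)-b'\odot v^{s-1}-(b^s-b')\odot h^{s-1}(x^{s-1})+\epsilon^s-d\odot g^{s-1}(z^{s-1}).
\]
The first five terms have negligible norm, by \eqref{eq:hyp}, \eqref{eq:g} and Proposition \ref{prop:cavity}(ii). It remains to treat the last one. We weight the coordinates so that small variances cause no difficulty.

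\emph{Step 1: a weighted norm.} Put $H_i=\EE g_i^{s-1}(\bar Z_i^{s-1})^2\le C$ and $[u]=n^{-1}\sum_iH_i^{1/2}|u_i|$. Since $|d_i|\le2C_1\wedge|b_i^s-\bar b_i^s|$, we have, for every $\varrho>0$,
\[
\|d\odot g^{s-1}(z^{s-1})\|_n^2\le C\varrho\,[b^s-\bar b^s]+\frac Cn\sum_i\big(g_i^{s-1}(z_i^{s-1})^2-\varrho H_i\big)_+ .
\]
Proposition \ref{prop:cavity}(i) applies to the last average. The Gaussian expectation of its $i$-th term is at most $\min(H_i,C/(\varrho H_i))\le C\varrho^{-1/2}$, because the fourth moments are bounded. So it suffices to prove that $[b^s-\bar b^s]$ is negligible.

\emph{Step 2: reduction to the derivatives.} Write $b^s=Uf$, where $U$ is $V$ or $W\odot W^\top$, and $f$ is $\EE\partial h^s(Z^s)$ or $\partial h^s(x^s)$. Let $\bar U$ be the matching regularized matrix, and let $\bar f$ be $\EE\partial g^s(\bar Z^s)$ or $\partial g^s(z^s)$ accordingly. Then
\[
b^s-\bar b^s=(U-\bar U)f+\bar U(f-\bar f)+(\bar U\bar f-\bar b^s).
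\]
The last term is either zero or covered by Proposition \ref{prop:cavity}(ii). For the first, \eqref{eq:trunc} gives
\[
\frac1n\sum_{i,j}\EE\big|W_{ij}W_{ji}-\bW_{ij}\bW_{ji}\big|\le CM^{-2}.
\]
Hence $n^{-1}\sum_{i,j}|U_{ij}-\bar U_{ij}|$ is negligible. In the almost sure mode, this uses \eqref{eq:slln} for the sums over $j\ge i$.

For the middle term, $[\bar U(f-\bar f)]\le n^{-1}\sum_j\theta_j|f_j-\bar f_j|$, where $\theta_j=\sum_iH_i^{1/2}|\bar U_{ij}|$. By the DE equations, the variance of $\bar Z_j^s$ is $\bar\sigma_j^2=\sum_i\bar s_{ji}H_i$. Therefore
\[
\EE\theta_j\le\sum_i(H_i\bar s_{ji})^{1/2}\,\bar s_{ij}^{1/2}\le C\bar\sigma_j .
\]
By Proposition \ref{prop:cavity}(iii), it remains to prove that $Q=n^{-1}\sum_j\bar\sigma_j|f_j-\bar f_j|$ is negligible. For AMP-Z, this is Lemma \ref{lem:DE}.

\emph{Step 3: the empirical coefficients.} Fix $\varrho\ge1$ and $\varepsilon\in(0,1)$, and let $M\ge(\varrho+1)\vee\varepsilon^{-1}$. If $|z_j^s|\le\varrho$, then $\bar f_j$ is an average of $\partial h_j^s$ over $(z_j^s-\varepsilon,z_j^s+\varepsilon)$. If moreover $|x_j^s-z_j^s|<\varepsilon$, then $|f_j-\bar f_j|\le\osc_j^s(z_j^s,\varepsilon)\le\psi_j(z_j^s)$, where
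\[
\psi_j(z)=\frac1{2\varepsilon}\int_{z-\varepsilon}^{z+\varepsilon}\osc_j^s(y,2\varepsilon)\,\1_{|y|\le\varrho+1}\,dy .
\]
In all cases, therefore,
\[
|f_j-\bar f_j|\le\psi_j(z_j^s)+2\Lambda(z_j^s)^2/\varrho^2+2\Lambda(x_j^s-z_j^s)^2/\varepsilon^2 .
\]
The $\psi_j$ are uniformly Lipschitz. The bound on the Gaussian density gives $\bar\sigma_j\EE\psi_j(\bar Z_j^s)\le\int\psi_j$, which also holds when $\bar\sigma_j=0$. By Proposition \ref{prop:cavity}(i) and the induction hypothesis,
\[
Q\le\sup_{n,j}\int_{-\varrho-1}^{\varrho+1}\osc_j^s(y,2\varepsilon)\,dy+C\varrho^{-2}+\text{a negligible term}.
\]
Let $\varepsilon\to0$ and then $\varrho\to\infty$, along sequences, and use \ref{A:osc}.
\end{proof}

\subsection{Bounded activations}

\begin{proof}[Proof of Theorems \ref{th:main}(a) and \ref{th:var}(c)]
Take $Y=W$. By Lemma \ref{lem:N0} and \eqref{eq:trunc}, $\EE[MN_0(W-\bW)]\le C/M$. Since $\|v^s\|_\infty\le2\Lambda$,
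\[
\|Wv^s\|_n\le2\Lambda N_0(W-\bW)+N_1(\bW)\big(\|v^s\|_n+2\Lambda/K\big).
\]
For $n$ large we have $|\bW_{ij}|\le K^{-1/4}$. So Lemma \ref{lem:NA} bounds $\limsup_nN_1(\bW)$ independently of $M$, and Proposition \ref{prop:comp} applies.
\end{proof}

\section{AMP with unbounded activations: the large entries}\label{sec:heavy}

\subsection{Light and heavy pairs}
Assume \ref{A:delta} and put $a=\delta/(8+4\delta)$. Call a pair \emph{heavy} if $w_e>K^{-a}$, and \emph{light} otherwise. Since $\sum_j\EE w_{ij}^{2+\delta}\le CK^{-\delta/2}$, we have
\begin{equation}\label{eq:heavy}
\max_i\sum_j\EE\big[w_{ij}^q;\ w_{ij}>K^{-a}\big]\le CK^{-\delta/4},\qquad q=0,1,2.
\end{equation}
In particular, every pair is light with probability at least $1/2$.

We resample the heavy pairs, a device familiar from the study of matrices with few moments (see for instance \cite{Agg}). Set $L_e=W_e$ if $e$ is light. If $e$ is heavy, draw $L_e$ independently from the law of $W_e$ conditioned on being light. Put $B=W-L$. The matrix $L$ is supported by $S$, it satisfies $|L_{ij}|\le w_{ij}\wedge K^{-a}$, and it is independent of the family $(W_e\1_{e\text{ heavy}})_e$.

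\begin{lemma}\label{lem:L}
For every $A$, $\limsup_nN_A(L)\le C$ almost surely. The quantity $MN_0(L-\bW)$ is negligible almost surely. DE holds in probability for AMP-Z run with $L$ in place of $W$ and with the same coefficients $b^s$.
\end{lemma}

\begin{proof}
Since $W$ is centered, $|\EE L_{ij}|\le2\EE[w_{ij};w_{ij}>K^{-a}]$. By \eqref{eq:heavy} and Schur's test, $\|\EE L\|\to0$. Also $\varsigma(B)\to0$, so $\varsigma(L-\EE L-\bW)\le M^{-2}+o(1)$. The first two claims follow from Lemma \ref{lem:NA}, applied to $L-\EE L$ and to $L-\EE L-\bW$. For the third, the iterates satisfy $\|v^s\|_\infty\le C_MK^t$. So \eqref{eq:NA} with $A=t+1$ gives the remaining hypothesis of Proposition \ref{prop:comp}.
\end{proof}

Define
\[
\nu_i=\sum_j\Big(\1\{w_{ij}>K^{-a}\}+L_{ij}^2\vee L_{ji}^2\Big).
\]
The summands are independent and lie in $[0,2]$. Their total mean is at most $C$, and their total variance $\mathsf v$ is at most $C(K^{-\delta/4}+K^{-2a})$. Bennett's inequality gives $\PP(\nu_i>\EE\nu_i+y)\le(\mathrm e\,\mathsf v/2y)^{y/2}$. We can thus fix a constant $m\ge4$ such that
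\begin{equation}\label{eq:crowd}
\max_i\PP(\nu_i>m/2)\le K^{-8t-5}.
\end{equation}
Call $i$ \emph{crowded} if $\nu_i>m$. One pair contributes at most $2\le m/2$ to $\nu_i$. Hence $i$ is crowded with probability at most $K^{-8t-5}$, even conditionally on any single $W_e$.

\subsection{Proof of Theorem \ref{th:var}(a) and (b)}
Let $\cH$ be the set of vertices that belong to a heavy pair. Let $\cB$ be the set of vertices that are crowded or belong to a pair with $w_e>1$. Put $\rho_i=1+\sum_jw_{ij}^2$.

\emph{Step 1: the exceptional vertices are rare.} We claim that
\begin{equation}\label{eq:rare}
|\cH|=o(n),\qquad|\cB|\le4nK^{-4t-1},\qquad\|\rho^{1/2}\|_{n,4t}\le C .
\end{equation}
These bounds hold almost surely for $n$ large in case (a), and with probability tending to one in case (b).

A sum $\Sigma$ of independent indicators with mean $\mu$ satisfies $\PP(\Sigma>y)\le(\mathrm e\mu/y)^y$. With \eqref{eq:heavy}, this gives the first bound. Suppose next that $\mu\le CnK^{-8t-5}$ and $y=nK^{-4t-1}$. If $K^{4t+2}\le n$, then $\PP(\Sigma>y)\le\exp(-n^{1/(4t+2)})$. Otherwise $\PP(\Sigma>0)\le\mu\le Cn^{-1-1/(4t+2)}$. Both bounds are summable, so $\Sigma\le y$ for $n$ large, almost surely.

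Split $\nu_i=\nu_i^++\nu_i^-$ according to $j\ge i$ and $j<i$. Each of the two families consists of independent variables. By \eqref{eq:crowd}, the preceding argument applies to the number of $i$ with $\nu_i^+>m/2$, and likewise for $\nu_i^-$. In case (a) it also applies to the number of pairs with $w_e>1$, whose mean is at most $\sum_e\EE w_e^{16t+12}\le CnK^{-8t-5}$. In case (b) there is no such pair, with probability tending to one. This proves the second bound.

For the third, split $\rho_i$ in the same way and apply \eqref{eq:slln} to $(\rho_i^\pm)^{2t}$. In case (a), $\EE\rho_i^{8t}\le C$ by Minkowski's inequality. In case (b), first replace $w_{ij}$ by $w_{ij}\wedge1$ and use Rosenthal's inequality.

\emph{Step 2: crude bounds.} We now work under \eqref{eq:rare}. Let $Y\in\{W,B\}$ and $p\ge2$. We have $|(Yv)_i|^p\le(C_SK)^{p-1}\sum_j|Y_{ij}v_j|^p$ and $\sum_i|Y_{ij}|^p\le(4\rho_j)^{p/2}$. Hence
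\begin{equation}\label{eq:crude}
\|Yv\|_{n,p}\le CK\,\|\rho^{1/2}\odot v\|_{n,p}.
\end{equation}
For the three recursions, $|b_i^s|\le C\rho_i$. H\"older's inequality and an induction give $\|x^s\|_{n,4t/s}\le CK^s$. Consequently, for $1\le s<t$,
\begin{equation}\label{eq:crude2}
\|\rho^{1/2}\odot v^s\|_{n,4}+\|b^s\odot h^{s-1}(x^{s-1})\|_{n,4}\le C_MK^{t-1}.
\end{equation}

\emph{Step 3: the hypotheses \eqref{eq:hyp}.} Let $v$ be any vector with $\|\rho^{1/2}\odot v\|_{n,4}\le C_MK^{t-1}$. The set $\cB'=\cB\cup\{j:|v_j|>K^{2t}\}$ has at most $5nK^{-4t-1}$ elements. Let $P$ be the projection on the coordinates outside $\cB'$. For $Y\in\{W,B\}$, \eqref{eq:crude} and H\"older's inequality give
\[
\|Yv-PYPv\|_n\le\|Y(I-P)v\|_n+\|(I-P)YPv\|_n\le C_MK^t\big(|\cB'|/n\big)^{1/4}\le C_MK^{-1/4}.
\]
The entries of $PBP$ are bounded by $2$, and at most $m$ of them are non-zero in any row or column. So $\|PBP\|\le2m$. Moreover, the non-zero columns of $PBP$ are indexed by $\cH$.

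Taking $\|v\|_\infty\le1$, we get $N_0(B)\le2m\sqrt{|\cH|/n}+o(1)\to0$. With Lemma \ref{lem:L}, this shows that $MN_0(W-\bW)$ is negligible. Taking $v=v^s$, we get
\[
\|Wv^s\|_n\le\big(2m+N_{2t+1}(L)\big)\big(\|v^s\|_n+1/K\big)+o(1),
\]
which gives the second hypothesis. Finally, $\rho_i\le1+m$ outside $\cB$. For $C_1$ large, the third quantity in \eqref{eq:hyp} therefore involves only coordinates in $\cB$. By \eqref{eq:crude2}, it is at most $C_MK^{t-1}(|\cB|/n)^{1/4}\to0$. Proposition \ref{prop:comp} completes the proof.\qed

\subsection{Proof of Theorem \ref{th:main}(b)}
Write $x^s(Y)$ for the AMP-Z iterates run with a matrix $Y$, the bounded deterministic coefficients $b^s$ being unchanged. By Lemma \ref{lem:L}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|x^s(W)-x^s(L)\|_n\to0\quad\text{in probability},\qquad s\le t .
\end{equation}
The event $\Omega=\{\max_ew_e^{2t}\le n\}$ has probability at least $1-\Theta_n(t)$.

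The \emph{scale} of a heavy pair with $w_e^{2t}\le n$ is the least integer $k\ge0$ such that $w_e\le2^k$. Let $k_*$ be the largest possible scale. Let $B_k$ be the restriction of $B$ to those pairs of scale $k$ whose endpoints each belong to at most $m$ pairs of scale $\le k$. By considering the largest scale kept at a vertex, we see that every vertex belongs to at most $m$ kept pairs, all scales together.

Let $\widetilde L$ be obtained from $L$ by setting to zero the columns whose squared norm exceeds $m$. Then
\begin{equation}\label{eq:norms}
\|B_k\|\le m2^{k+1},\qquad\|\widetilde L\|^2\le C_SKm,\qquad N_A(\widetilde L)\le N_A(L).
\end{equation}
For $-1\le k\le k_*$, put
\[
Y_k=\widetilde L+\sum_{0\le l\le k}B_l,\qquad u_k^s=h^s(x^s(Y_k)).
\]
These are measurable with respect to the $\sigma$-field $\cF_k$ generated by $L$ and the variables $W_e\1\{e\text{ has scale}\le k\}$.

\emph{Step 1: the deletions are harmless.} Let $\cD_i$ be the set of vertices that can be reached from $i$ in at most $t$ moves $j\to l\in\cK_j$. Then $|\cD_i|\le CK^t$. If $Y$ is supported by $S$, then $x_i^s(Y)$ depends only on the entries indexed by $\cD_i\times\cD_i$. If these entries are bounded by $\mu\ge1$, then $|x_i^s(Y)|\le C(K\mu)^t$.

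Suppose that $\Omega$ holds and that $\cD_i$ contains no crowded vertex. Then $Y_{k_*}=W$ and $Y_{-1}=L$ on $\cD_i\times\cD_i$. In all cases, the $(j,l)$ entries of these four matrices are at most $3w_{jl}$ in modulus. By the remark following \eqref{eq:crowd},
\[
\EE\big[\1_\Omega|x_i^s(W)-x_i^s(Y_{k_*})|^2\big]
\le CK^{2t}\sum_{l\in\cD_i}\EE\Big[\Big(1+\sum_{e\subset\cD_i}w_e^{2t}\wedge n\Big)\1_{l\text{ crowded}}\Big]\le CK^{4t}K^{-8t-5}.
\]
The same bound holds for $x_i^s(L)-x_i^s(Y_{-1})$. So it is enough to prove \eqref{eq:goal} for $Y_{k_*}$ and $Y_{-1}$.

By this estimate and Lemma \ref{lem:L}, the event
\[
\big\{N_{3t}(L)\le C,\ \ \|x^s(Y_{-1})\|_n\le C\text{ for all }s\le t\big\}
\]
has probability tending to one. It depends only on $L$. We condition on a value of $L$ in this event and write $\|v\|_*^2=\EE[\|v\|_n^2\,|\,L]$. The bounds below are uniform in this value of $L$.

\emph{Step 2: inserting one scale.} Let $p_k(j)$ be the expected number of pairs of scale $k$ that contain $j$. By \eqref{eq:heavy} for $k=0$, and by the definition of the scale for $k\ge1$,
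\[
\max_j\sum_k4^{kt}p_k(j)\le\varepsilon_n:=CK^{-\delta/4}+4^t\Theta_n(t)\longrightarrow0 .
\]
The pairs are independent, and $L$ is independent of the heavy pairs. Hence
\[
\PP(e\text{ has scale }k\,|\,\cF_{k-1})\le\frac{\PP(e\text{ has scale }k)}{\PP(e\text{ is light})}\le2\,\PP(e\text{ has scale }k).
\]
We also have $\|B_ku\|^2\le m\sum_{i,j}(B_k)_{ij}^2u_j^2$ for every $u$. For $0\le s<t$, it follows that
\begin{equation}\label{eq:source}
\|B_ku_{k-1}^s\|_*\le C2^{k(1-t)}a_{k,s},\qquad\text{where}\quad a_{k,s}=2^{kt}\,\big\|p_k^{1/2}\odot u_{k-1}^s\big\|_* .
\end{equation}
Put $\Phi_s=\|\max_k|u_k^s|\,\|_*$, the maximum being taken coordinatewise. Then
\begin{equation}\label{eq:aks}
\sum_ka_{k,s}^2\le\varepsilon_n\Phi_s^2 .
\end{equation}

\emph{Step 3: propagation.} Let $\Delta_k^s=x^s(Y_k)-x^s(Y_{k-1})$ and $v_k^s=u_k^s-u_{k-1}^s$. Then $|v_k^s|\le\Lambda|\Delta_k^s|$ coordinatewise. With $v_k^0=v_k^{-1}=0$, we have
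\[
\Delta_k^{s+1}=Y_kv_k^s+B_ku_{k-1}^s-b^s\odot v_k^{s-1}.
\]
We claim that
\begin{equation}\label{eq:Lv}
\|\widetilde Lv_k^s\|_n\le C2^{k/2}\|v_k^s\|_n+C2^{k(1-t)}K^{-1}\1_{2^k<K}.
\end{equation}
If $2^k\ge K$, this follows from \eqref{eq:norms}. If $2^k<K$, then $\|v_k^s\|_\infty\le CK^{2t}$. We then use \eqref{eq:NA} with $A=3t$, together with $K^{-t}\le2^{k(1-t)}K^{-1}$.

Moreover, $\|Y_k-\widetilde L\|\le C2^k$ by \eqref{eq:norms}. An induction on $s$, using \eqref{eq:source} and \eqref{eq:Lv}, now gives
\begin{equation}\label{eq:Delta}
\|\Delta_k^s\|_*\le C2^{k(s-t)}\alpha_{k,s},\qquad\text{where}\quad\alpha_{k,s}=K^{-1}\1_{2^k<K}+\sum_{r<s}a_{k,r}.
\end{equation}
For $s\le t-1$, the factor $2^{k(s-t)}$ is at most $2^{-k}$. By the Cauchy--Schwarz inequality and \eqref{eq:aks},
\[
\sum_k\|\Delta_k^s\|_*\le C\Big(K^{-1}+\varepsilon_n\sum_{r<s}\Phi_r^2\Big)^{1/2}.
\]
On the other hand, $\Phi_0\le\Lambda$ and $\Phi_s\le C+\Lambda\sum_k\|\Delta_k^s\|_*$. By induction, $\Phi_s\le C$ and $\sum_k\|\Delta_k^s\|_*\to0$ for $s\le t-1$. This proves \eqref{eq:goal} for $s<t$. It also shows that $\alpha_k:=\alpha_{k,t}$ satisfies $\sum_k\alpha_k^2\to0$.

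\emph{Step 4: the last iterate.} For $s=t$, the bounds \eqref{eq:Delta} are only square summable, so we regroup the terms. Writing $u_k=u_k^{t-1}$ and $v_k=v_k^{t-1}$, we have
\[
x^t(Y_{k_*})-x^t(Y_{-1})=\sum_k\widetilde Lv_k-b^{t-1}\odot\sum_kv_k^{t-2}+\sum_lB_lu_{k_*}.
\]
Since $\|v_k\|_*\le C2^{-k}\alpha_k$, \eqref{eq:Lv} bounds the first sum by $C\sum_k2^{-k/2}\alpha_k\to0$. The second term tends to zero by Step 3. For the third, write $u_{k_*}=u_{l-1}+\sum_{k\ge l}v_k$. By \eqref{eq:source} and \eqref{eq:norms},
\[
\|B_lu_{k_*}\|_*\le C\sum_{k\ge l}2^{l-k}\alpha_k .
\]
Any given row is non-zero in at most $m$ of the matrices $B_l$. By Young's convolution inequality,
\[
\Big\|\sum_lB_lu_{k_*}\Big\|_*^2\le m\sum_l\|B_lu_{k_*}\|_*^2\le C\sum_k\alpha_k^2\longrightarrow0 .
\]
This proves \eqref{eq:goal} for $s=t$, and Theorem \ref{th:main} follows.\qed

\appendix

\section{Proofs of Lemmas \ref{lem:N0} and \ref{lem:NA}}\label{app:norms}

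By splitting $Y$ into its two triangular parts, we may assume that its entries are independent. Let $\mathcal E$ and $G$ be matrices of independent uniform signs and independent standard Gaussian variables, both independent of $Y$. For every seminorm $N$, symmetrization gives
\[
\EE N(Y)\le2\,\EE N(\mathcal E\odot Y)\le\sqrt{2\pi}\,\EE N(G\odot Y).
\]

\begin{proof}[Proof of Lemma \ref{lem:N0}]
Let $\varsigma=\varsigma(Y)>0$ and $Q_{ij}=\sum_lY_{il}^2\1\{|Y_{il}|\le|Y_{ij}|\}$. Put $Y'_{ij}=Y_{ij}\1\{Q_{ij}\le4\varsigma^2\}$. Every row of $Y'$ has norm at most $2\varsigma$. Given $Y$, a unit vector $u$ and $v\in\{-1,1\}^n$, the variable $u^\top(\mathcal E\odot Y')v$ is sub-Gaussian with variance factor $4\varsigma^2$. Take the maximum over $v$ and over a $1/2$-net of the sphere with at most $5^n$ points. This gives $\EE N_0(\mathcal E\odot Y')\le C\varsigma$.

For the remainder, $N_0(\mathcal E\odot(Y-Y'))\le\|r\|_n$, where $r_i=\sum_j|Y_{ij}|\1\{Q_{ij}>4\varsigma^2\}$. Let $j\ne k$, and condition on $Y_{ij}$ and $Y_{ik}$. Put $y=|Y_{ij}|$. The terms $l\ne j,k$ of $Q_{ij}$ have total mean at most $\varsigma^2$ and total variance at most $y^2\varsigma^2$. The other two terms sum to at most $2y^2$. So the conditional probability that $Q_{ij}>4\varsigma^2$ is at most $y^2/\varsigma^2$. This is Chebyshev's inequality if $y\le\varsigma$, and is trivial otherwise. Therefore
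\[
\EE r_i^2\le\varsigma^2+2\varsigma^{-2}\sum_{j\ne k}\EE\big[|Y_{ij}|^3|Y_{ik}|;\ |Y_{ij}|\le|Y_{ik}|\big]\le\varsigma^2+2\varsigma^{-2}\sum_{j\ne k}\EE Y_{ij}^2\,\EE Y_{ik}^2\le3\varsigma^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:NA}]
\emph{Concentration.} As a function of the entries in the support of $S$, $N_A$ is convex. It is $\ell$-Lipschitz with $\ell^2=1\wedge(C_SK^{2A+1}/n)$. The concentration inequality for convex Lipschitz functions of bounded independent variables \cite[Theorem 6.10]{BLMbook} gives
\[
\PP\big(N_A(Y)>\EE N_A(Y)+y\big)\le\exp\big(-y^2K^{2a}/(8C_0^2\ell^2)\big).
\]
Since $K^{2a}/\ell^2\ge c\,n^{2a/(2A+1)}$ for some $c>0$, these probabilities are summable. The claim on $N_0$ now follows from Lemma \ref{lem:N0}, and it remains to bound $\EE N_A(Y)$.

\emph{Gaussian comparison.} Let $D=K^{2A+3}$ and $\cT=\{u:\|u\|\le1,\ \|u\|_\infty^2\le D/n\}$. If $v$ is admissible for $N_A$ and $\|Yv\|_n\ge1$, then $v/\sqrt n$ and $Yv/\|Yv\|$ belong to $\cT$. Hence
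\[
\EE N_A(Y)\le1+\sqrt{2\pi}\,\EE\sup_{u,v\in\cT}u^\top(G\odot Y)v .
\]
Condition on $Y$. Put $P=(Y_{ij}^2)$, $\alpha_i=(\sum_jP_{ij}v_j^2)^{1/2}$ and $\beta_j=(\sum_iP_{ij}u_i^2)^{1/2}$. Primes refer to a second point $(u',v')$. For real $x,x',y,y'$ and $\alpha,\alpha'\ge0$, we have
\begin{align*}
(xy-x'y')^2&\le(x-x')^2(y^2+y'^2)+(y-y')^2(x^2+x'^2),\\
(x-x')^2(\alpha^2+\alpha'^2)&\le4(x\alpha-x'\alpha')^2-2(x^2-x'^2)(\alpha^2-\alpha'^2).
\end{align*}
Both follow by squaring the identity $2(xy-x'y')=(x-x')(y+y')+(x+x')(y-y')$. Put $p_i=u_i^2-u_i'^2$ and $q_j=v_j^2-v_j'^2$. We obtain
\[
\sum_{i,j}P_{ij}(u_iv_j-u_i'v_j')^2\le4\sum_i(u_i\alpha_i-u_i'\alpha_i')^2+4\sum_j(v_j\beta_j-v_j'\beta_j')^2-4p^\top Pq .
\]
The singular value decomposition gives $4|p^\top Pq|\le2p^\top(PP^\top)^{1/2}p+2q^\top(P^\top P)^{1/2}q$. So the increments of $u^\top(G\odot Y)v$ have variance at most that of the increments of
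\[
\Gamma_{u,v}=2\sum_iu_i\alpha_i\xi_i+2\sum_jv_j\beta_j\xi_j'+\sqrt2\sum_iu_i^2\chi_i+\sqrt2\sum_jv_j^2\chi_j' .
\]
Here $\xi,\xi',\chi,\chi'$ are independent centered Gaussian vectors with covariances $I$, $I$, $(PP^\top)^{1/2}$ and $(P^\top P)^{1/2}$. By the Sudakov--Fernique inequality, it suffices to bound $\EE\sup\Gamma_{u,v}$.

\emph{Use of the constraint.} We now average over $Y$ as well. For $u\in\cT$ and $r\ge2$, H\"older's inequality gives $\sum_iu_i^2|\gamma_i|\le(\sum_iu_i^2|\gamma_i|^r)^{1/r}\le D^{1/r}\|\gamma\|_{n,r}$. Choosing $r$ large, we deduce that
\begin{equation}\label{eq:small}
\max_i\|\gamma_i\|_{L^r}\le C_rK^{-a/2}\ \text{ for all }r\quad\Longrightarrow\quad\EE\sup_{u\in\cT}\sum_iu_i^2|\gamma_i|\to0 .
\end{equation}
The conditional variance of $\chi_i$ is at most $(\sum_jY_{ij}^4)^{1/2}\le C_0K^{-a}(\sum_jY_{ij}^2)^{1/2}$. By Rosenthal's inequality, $\sum_jY_{ij}^2$ has bounded moments. So \eqref{eq:small} applies to $\chi$, and likewise to $\chi'$.

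Next, $\sum_iu_i\alpha_i\xi_i\le(\sum_jv_j^2\gamma_j)^{1/2}$, where $\gamma_j=\sum_iY_{ij}^2\xi_i^2$. We have $\EE\gamma_j\le C_0^2$, and Rosenthal's inequality gives $\|\gamma_j-\EE\gamma_j\|_{L^r}\le C_rK^{-a}$. By \eqref{eq:small}, the expected supremum of $\sum_iu_i\alpha_i\xi_i$ is at most $C_0+o(1)$. The second sum in $\Gamma_{u,v}$ is treated in the same way. Hence $\EE\sup\Gamma_{u,v}\le4C_0+o(1)$.
\end{proof}

\section{Proofs of Proposition \ref{prop:nec} and Corollary \ref{cor:exp}}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Here $b_i^s=1$, so $x^s$ is a monic polynomial of degree $s$ in $W$, applied to $h^0$. Thus $y=W^th^0$ is a fixed linear combination of $h^0,x^1,\dots,x^t$. Let $J=\{i:\max_j|W_{ij}|>1\}$. By \ref{A:X}, $\EE|J|=o(n)$. For every $\varrho>0$,
\[
Q:=\frac1n\sum_{i\in J}y_i^2\le\frac{2\varrho^2|J|}n+\frac2n\sum_i(|y_i|-\varrho)_+^2 .
\]
Apply DE to the last average and let $\varrho\to\infty$. We get $Q\to0$ in probability. This holds for every sequence of sign vectors, hence uniformly over sign vectors. It therefore holds when $h^0$ is uniform on $\{-1,1\}^n$ and independent of $W$.

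For this choice, $\EE[Q^2|W]\le3\,\EE[Q|W]^2$. The Paley--Zygmund inequality then shows that $\EE[Q|W]\to0$ in probability. By the spectral theorem and Jensen's inequality,
\[
\EE[Q|W]=\frac1n\sum_{i\in J}(W^{2t})_{ii}\ge\frac1n\sum_{i\in J}\Big(\sum_jW_{ij}^2\Big)^t\ge\sum_eq_e,\qquad q_e=\frac{w_e^{2t}}n\1_{w_e>1}.
\]
The $q_e$ are independent, so $\EE\exp(-\sum_eq_e)\le\exp(-\frac12\sum_e\EE[q_e\wedge1])$. Hence $\sum_e\EE[q_e\wedge1]\to0$. Since $t\ge2$, the entries with $|W_{ij}|\le1$ contribute at most $\sup_{i,j}\EE[X_{ij}^2(1\wedge C_SX_{ij}^2/K)]$. This tends to zero by \ref{A:X}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Let $F(y)=\EE(|\zeta|\wedge y)^{2t}$. For $s_{ij}>0$, we have $\EE[W_{ij}^{2t}\wedge n]=s_{ij}^tF(n^{1/(2t)}s_{ij}^{-1/2})$. For a regular model, Proposition \ref{prop:nec} shows that (P) implies
\begin{equation}\label{eq:necF}
K^{1-t}F(y_n)\to0,\qquad y_n=n^{1/(2t)}\sqrt K .
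\end{equation}

(a) If $F$ is bounded, then $\Theta_n(t)\le CK^{1-t}$ and Theorem \ref{th:main} applies. If $F$ is unbounded, then \eqref{eq:necF} fails as soon as $K_n^{t-1}\le F(n^{1/(2t)})$.

(b) We have $2<\alpha<2t$ and $y_n^\alpha\asymp nK$. The tail condition implies \ref{A:delta} and $F(y)=o(y^{2t-\alpha})$. Hence
\[
\Theta_n(t)=o\big(K^{1-\alpha/2}n^{1-\alpha/(2t)}\big)=o(nK/y_n^\alpha)=o(1).
\]
Conversely, $K^{1-t}F(y_n)\ge nK\,\PP(|\zeta|>y_n)$. So \eqref{eq:necF} gives the tail condition along $(y_n)$. Every large $y$ lies in some interval $[y_n,Cy_n]$, and the condition follows by monotonicity.
\end{proof}

\section{A counterexample without the column bound}\label{app:col}

Let $K=\lfloor n^{1/3}\rfloor$ and $\kappa=K^{-1/2}$, and let $X$ be a symmetric matrix of uniform signs. Partition $[n]$ into a set $I$ of size $K$, sets $J_i$ ($i\in I$) of size $K$, and a remainder $O$. Set
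\[
s_{ij}=s_{ji}=\frac1K\ \ (i\in I,\ j\in J_i),\qquad s_{jj'}=\frac{16}K\ \ (j\ne j'\in J_i),\qquad s_{oi}=\frac1K\ \ (o\in O,\ i\in I),
\]
and let the other variances vanish. In the notation of \cite{GHN}, take $\eta_i=\kappa$ for all $i$, and
\[
h(x,\eta,0)=1,\qquad h(x,\eta,1)=1+\eta\sin\frac{\pi x}{2\eta},\qquad h(x,\eta,s)=x\quad(s\ge2),
\]
with $h(x,0,1)=1$. These functions are uniformly Lipschitz in $x$. For $0\le\eta'<\eta\le1$,
\[
|h(x,\eta,1)-h(x,\eta',1)|\le3\sqrt{\eta-\eta'}\,(1+|x|).
\]
To see this, use the bound $\eta+\eta'$ when $\eta'\le\sqrt{\eta-\eta'}$, and differentiate in $\eta$ otherwise. Every row of $S$ has $K$ non-zero entries and sum at least one. Thus Assumptions A-1 to A-6 of \cite{GHN} hold. The columns indexed by $I$ have sums of order $n/K$.

For $j\in J_i$, we have $x_j^1\in W_{ji}+4\kappa\mathbb Z$, so $h(x_j^1,\kappa,1)=1+W_{ji}$. The variance of $Z_j^1$ tends to $16$. The AMP-Z coefficient at $i\in I$ is therefore $b_i^1=\frac\pi2\EE\cos(\pi Z_j^1/(2\kappa))=o(1)$. It follows that
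\[
x_i^2=\sum_{j\in J_i}W_{ij}+1+o(1),\qquad\text{and so}\qquad\frac1K\sum_{i\in I}(x_i^2)^2\to2\quad\text{in probability}.
\]
For $o\in O$, row $o$ of $V$ vanishes, so $x_o^3=\sum_{i\in I}W_{oi}x_i^2$. The rows of $W$ indexed by $O$ are independent of each other and of $(x_i^2)_{i\in I}$. Hence $n^{-1}\sum_{o\in O}(x_o^3)^2\to2$ in probability.

On the other hand, $|h(\cdot,\kappa,1)-1|\le\kappa$. The DE equations then give $\EE(Z_o^3)^2=K^{-1}\sum_{i\in I}\EE(Z_i^2)^2\to1$. So \eqref{eq:conv} fails for $t=3$ and $\varphi_i(x)=\1_{i\in O}\,x_3^2$.

\end{document}
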